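\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the sharp constants in Kolmogorov inequalities with integral norms on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We deal with the inequality
\begin{equation}\label{kolm}
\|f^{(k)}\|_q\le K\,\|f\|_p^{1-\eta}\,\|f^{(n)}\|_r^{\eta},\qquad \eta=\frac{k+1/p-1/q}{n+1/p-1/r},
\end{equation}
for functions on $\mathbb R_+$ with locally absolutely continuous $f^{(n-1)}$. Here $1\le k<n$, the exponents
$1\le p,q,r\le\infty$ are fixed, $\min(p,r)<\infty$, and $K$ is the least possible constant. We put
$$\alpha=\frac kn,\qquad m=n-k,\qquad d=\min(k,m),\qquad a=\cot\frac{\pi k}{2n},\qquad
P_k=\prod_{l=1}^k\cot\frac{\pi l}{2n}.$$
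By \cite{G1}, $K$ is finite if and only if $\frac1q\le\frac{1-\alpha}p+\frac\alpha r$.\medskip

The problem of finding $K$ in integral norms goes back to Hardy and Littlewood \cite{HL}; see the surveys \cite{A},
\cite{KZ}, \cite{GNS}. For arbitrary $n$ and $k$ two cases have been treated\footnote{For the uniform norm, which is not
our subject, see \cite{Ma}, \cite{St}, \cite{SC}.}. If $p=q=r=2$, Lyubich \cite{Ly} and Kuptsov \cite{Ku} gave
algorithms that produce $K$ as a root of a determinant. If $p=r=2$ and $q=\infty$, an algorithm was given by Gabushin
\cite{G2}. In the latter case Kalyabin \cite{Ka}, answering a question of Tikhomirov, found an explicit formula for $K$
and its asymptotics as $n\to\infty$; see also \cite{LO}. As far as we know, no such asymptotics has been found for any
other of our triples $(p,q,r)$, including the Lyubich--Kuptsov one. We obtain it for all triples.

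Let $p_0=p$, $p_1=r$, $\sigma_j=\frac12-\frac1{p_j}$, and
$$L_0=k+\frac1p,\qquad L_1=m-\frac1r,\qquad W=L_0+L_1,\qquad \beta_j=1-\frac{L_j}W.$$
Let $c_s$ be the $L_s$-norm of the cosine with respect to the normalized measure on its period, and let $s'$ be the
exponent conjugate to $s$. We set
$$\gamma_0=c_p,\qquad \gamma_1=\frac1{2c_{r'}},\qquad x_0(\tau)=\tau\tanh\frac{\pi\tau}2,\qquad
x_1(\tau)=\tau\coth\frac{\pi\tau}2,$$
$$\rho_j(\tau)=\frac{\sin\pi\beta_j}{\beta_j(\cosh\pi\tau+\cos\pi\beta_j)},\qquad
S_j=\int\limits_0^\infty\rho_j(\tau)\Big(\sigma_j\log x_j'(\tau)+\frac1{p_j}\log\rho_j(\tau)\Big)\,d\tau.$$

\begin{theorem}\label{main}
Let $k\to\infty$ and $(n-k)\,n^{-2/3}\to\infty$. Assume that
\begin{equation}\label{adm}
q\ge\max(p,r)\qquad\mbox{or}\qquad \liminf\Big(\frac{1-\alpha}p+\frac\alpha r\Big)>\frac1q.
\end{equation}
Then, with $(qa)^{-1/q}=1$ for $q=\infty$,
\begin{equation}\label{asympt}
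K\sim\sqrt n\,P_k\cdot(qa)^{-1/q}\cdot\prod_{j=0}^1\Big(\frac{e^{S_j}}{\gamma_j\,n^{1/p_j}}\Big)^{\beta_j}.
\end{equation}
\end{theorem}

When the three norms coincide, we cover all values of $k$.

\begin{theorem}\label{order}
Let $p=q=r\in[1,\infty)$. Then for all $1\le k<n$, with constants depending only on $p$,
\begin{equation}\label{ord}
K\asymp P_d\cdot\Big(\min\Big\{k,\ 1+\frac{(n-k)^3}{n^2}\Big\}\Big)^{\frac12-\frac1p}.
\end{equation}
\end{theorem}

\begin{theorem}\label{hilbert}
Let $p=q=r=2$, and let $\mathbb J$ be the operator $g\mapsto\int_0^xg$ in $L_2(0,1)$. Then, as $n\to\infty$,
uniformly in $1\le k<n$,
\begin{equation}\label{LK}
K\sim\frac{d!\,\|\mathbb J^d\|\cdot P_d}{\cos\frac{\pi d}{2n}\cdot\sqrt{\alpha^\alpha(1-\alpha)^{1-\alpha}}}.
\end{equation}
For instance, $K\sim4n/\pi^2$ if $k=1$ or $k=n-1$.
\end{theorem}

{\bf Remark}. By \cite{Ch}, the constant of Theorem \ref{hilbert} is also the best one in the inequality
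$\|A^kx\|\le K\|x\|^{1-\alpha}\|A^nx\|^\alpha$ for generators of contraction semigroups in Hilbert space.
Theorem \ref{order} shows that the Hilbert exponent is not the most favourable one: for $k=[n/2]$ the constant in $L_1$
is smaller than the constant in $L_2$ by a factor of order $\sqrt n$. In the extreme ranges $k=O(1)$ and
$n-k=O(n^{2/3})$ we claim only what is stated in Theorems \ref{order} and \ref{hilbert}.\medskip

Our argument shares a feature with the calculation of a regularized trace by Nazarov, Stolyarov and Zatitskiy \cite{NSZ}. They
describe the reflection at the origin for $(-1)^nD^{2n}$ by Vandermonde vectors generated by the numbers
$e^{i\pi\nu/n}$, where $\nu$ is the order of a derivative. The orders of the boundary conditions then generate a
$2n$-periodic set of integers, and the answer is read from sums over this set and over its complement. Such a set also arises from the
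natural boundary conditions for $W_2^n(\mathbb R_+)$, which have orders $n,\dots,2n-1$. The Mellin transform
turns (\ref{kolm}) into an extremal problem for analytic functions in a strip, whose two sides are governed by the two
complementary sets\footnote{Some borrowed ideas are the following. Taylor coefficients are interpolated by the Mellin
transform, as in Ramanujan's master theorem. An outer function is combined with averaging of the cosine, as in the
theory of $L_p$-extremal polynomials begun by Bernstein \cite{Be} and Szeg\H o. A three-lines problem with different
norms on the two sides occurs, in another context, in \cite{CR}. The numbers $\|\mathbb J^k\|$ also govern the Markov
inequality with the Laguerre weight, see \cite{BD}.}.\medskip

Accordingly, we define
$$\mathbb K_1=\{l+2n\nu\,|\ n\le l<2n,\ \nu\in\mathbb Z_+\},\qquad \mathbb K_0=\mathbb Z_+\setminus\mathbb K_1,$$
$$T(w)=\frac1{\sqrt{2\pi}}\prod_{l=n}^{2n-1}2\sin\frac{\pi(l+\frac12-w)}{2n},\qquad
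U_j(w)=\Gamma\big(\tfrac12-w\big)\,T(jn+w).$$
Up to an exponential factor, $T(\nu+\frac12)$ is the Vandermonde determinant of $e^{i\pi\nu/n}$ and
$e^{i\pi l/n}$, $n\le l<2n$. We also put
$$u_j(t)=U_j(\sigma_j+it),\qquad X_j(t)=n\,x_j(t/n),$$
$$\kappa_j(t)=\frac t{n^{2j}+t^2},\qquad N_j(t)=1+t^2\kappa_j(t).$$

Let $\Pi$ be the strip $\sigma_0\le\Re w\le n+\sigma_1$. Its side $\Re w=jn+\sigma_j$ lies at the distance $L_j$ from
the point $w_0=k+\frac12$. For a function $h$ on $\Pi$ we write $h_j(t)=h(jn+\sigma_j+it)$. For a function $g$ on
$\mathbb R$ we write
$$\check g(y)=\frac1{2\pi}\int\limits_{\mathbb R}g(t)e^{ity}\,dt,\qquad [g]_s=\|\check g\|_{L_s(\mathbb R)}.$$

Finally, let $\cal B$ be the set of smooth functions on $[0,\infty)$ with bounded support such that $\|f\|_p\le1$ and
$\|f^{(n)}\|_r\le1$. Dilation and approximation\footnote{Multiply $f$ by a cutoff $\chi(x/R)$ and mollify by means of
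the shifts $f(x+y)$, $y>0$. The terms containing derivatives of the cutoff tend to zero in $L_r$ as $R\to\infty$. To see
this, apply to $g=f(R\,\cdot)$ the inequality
$\|g^{(\nu)}\|_{L_r(1,2)}\le\varepsilon\|g^{(n)}\|_{L_r(1,2)}+C_\varepsilon\|g\|_{L_p(1,2)}$, $\nu<n$.} give
$K=\sup_{\cal B}\|f^{(k)}\|_q$. By translation, the constant for $q=\infty$ equals
$$M=M_k=\sup_{\cal B}|f^{(k)}(0)|,$$
and in this case $\eta=\beta_1$. Constants in estimates do not depend on $n$, $k$ and $f$, except in statements about
convergence of an individual integral.\medskip

We quote three known results. They are needed only for Theorems \ref{order} and \ref{hilbert}.

\begin{prop}\label{known}
{\bf A} (\cite{Ka}). The sharp constant in $|f^{(k)}(0)|^2\le C(\|f\|_2^2+\|f^{(n)}\|_2^2)$ equals
$P_k^2/\sin\frac{\pi(2k+1)}{2n}$.\medskip

{\bf B} (\cite{Ma}). If $|f|\le1$ and $|f^{(n)}|\le1$ on $\mathbb R_+$, then
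$|f^{(k)}|\le{\cal T}_n^{(k)}(1)\,(2^{n-1}n!)^{-k/n}$, where ${\cal T}_n$ is the Chebyshev polynomial. For bounded $d$
this quantity is $O(n^d)$.\medskip

{\bf C} (\cite{Th}). We have $k!\,\|\mathbb J^k\|\to\frac12$ as $k\to\infty$.
\end{prop}

We begin with the identities that come from the two sets $\mathbb K_j$.

\begin{lem}\label{ident}
We have $U_j(w)U_j(-w)=1$, $|U_j(it)|=1$, $|U_j(\frac12+it)|^{-2}=X_j(t)$, and
\begin{equation}\label{rec}
\frac{T(w+\frac12)}{T(w-\frac12)}=\cot\frac{\pi w}{2n},\qquad T(w_0)=\sqrt{\frac{2n}\pi}\,P_k,
\end{equation}
\begin{equation}\label{sums}
(\log U_j)''(w)=\sum_{l\in\mathbb K_j}\Big(\frac1{(l+\frac12-w)^2}-\frac1{(l+\frac12+w)^2}\Big).
\end{equation}
\end{lem}

\begin{proof}
Write $\sqrt{2\pi}\,T(w)=\prod_{l=0}^{n-1}2\cos\frac{\pi(l+1/2-w)}{2n}$. Then $T(n-w)=T(w)$, and the quotient in
(\ref{rec}) telescopes. The value $T(w_0)$ follows, since $\prod_{l=1}^{n-1}2\cos\frac{\pi l}{2n}=\sqrt n$. Further,
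$T(-w)=T(n+w)$ is the same product with sines in place of cosines. Hence
$$T(w)T(-w)=\frac1{2\pi}\prod_{l=0}^{n-1}2\sin\frac{\pi(l+\frac12-w)}n=\frac{\cos\pi w}\pi
=\frac1{\Gamma(\frac12-w)\Gamma(\frac12+w)}.$$
So $U_j(w)U_j(-w)=1$. As $U_j$ is real on the real axis, $|U_j(it)|=1$ and
$$\big|U_j(\tfrac12+it)\big|^2=\frac{U_j(it+\frac12)}{U_j(it-\frac12)}=-\frac1{it}\cot\frac{\pi(jn+it)}{2n}
=\frac1{X_j(t)}.$$
The zeros of $T$ are $l+\frac12$, $l\in\mathbb K_1$, and $-l-\frac12$, $l\in\mathbb K_0$. The function
$-(\log T)''(w)$ is the sum of $(w-w_*)^{-2}$ over these zeros $w_*$, while
$(\log\Gamma(\frac12-w))''=\sum_{l\ge0}(l+\frac12-w)^{-2}$. This gives (\ref{sums}) for $j=0$, and also for $j=1$
because $T(n+w)=T(-w)$.
\end{proof}

In particular,
\begin{equation}\label{V}
V_k(t)\equiv\big|\Gamma(\tfrac12-it)\,T(k+it)\big|^2=\prod_{l=1}^k\Big|\cot\frac{\pi(l-\frac12+it)}{2n}\Big|^2.
\end{equation}
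The $l$-th factor equals $(\cosh\frac{\pi t}n+\cos\frac{\pi(2l-1)}{2n})/(\cosh\frac{\pi t}n-\cos\frac{\pi(2l-1)}{2n})$.
Thus $V_k=V_{n-k}$, and the factors with $l\le n/2$ decrease in $|t|$.

\begin{lem}\label{phase}
Write $u_j=|u_j|e^{i\theta_j}$ for $t>0$. Then $\big|t(\log|u_j|)'\big|\le1$ and
$$-\theta_j''\asymp\kappa_j,\qquad |t^\nu\theta_j^{(\nu+2)}|\le C_\nu\kappa_j,\qquad
\big|t^\nu(\log|u_j|)^{(\nu)}\big|\le C_\nu,\qquad\nu\ge1.$$
Moreover, for $t\ge1$,
$$|u_j|=X_j^{-\sigma_j}e^{O(1/t)},\qquad -\theta_j''=\big(1+O(t^{-1/2})\big)\frac{X_j'}{X_j}.$$
\end{lem}

\begin{proof}
For $|\sigma|\le\frac12$ formula (\ref{sums}) gives
$$\Theta(\sigma,t)\equiv\Im(\log U_j)''(\sigma+it)=
\sum_{l\in\mathbb K_j}\sum_\pm\frac{2t\,(l+\frac12\pm\sigma)}{((l+\frac12\pm\sigma)^2+t^2)^2},$$
and $-\theta_j''(t)=\Theta(\sigma_j,t)$. All terms are nonnegative. For $\sigma=\sigma_j$ the $l$-th pair is comparable
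with $t(l+1)((l+1)^2+t^2)^{-2}$. Summation over all $l\ge jn$ gives $\Theta\le C\kappa_j$. For $R=2\max(t,n^j)$ the set
$\mathbb K_j\cap[0,R]$ has at least $R/3$ elements, and these give $\Theta\ge c\,t/R^2\ge c\kappa_j$. Termwise
differentiation gives $|t^\nu\partial_t^\nu\Theta|\le C_\nu\Theta$ for every $\sigma$.

By the Cauchy--Riemann equations and Lemma \ref{ident},
$$(\log|u_j|)'(t)=-\int\limits_0^{\sigma_j}\Theta(\sigma,t)\,d\sigma,\qquad
\int\limits_0^{1/2}\Theta(\sigma,t)\,d\sigma=\frac{X_j'(t)}{2X_j(t)}\le\frac1t.$$
Since $\Theta$ is even in $\sigma$, the bounds for the derivatives of $\log|u_j|$ follow.

Let $t\ge1$. When $\sigma$ varies, the terms of $\Theta$ with $l\ge\sqrt t$ change by a factor $1+O(t^{-1/2})$. The
other terms total $O(t^{-2})$, and they are present only if $\kappa_j\asymp1/t$. So the last displayed identity gives the
asymptotics of $\theta_j''$. Finally, $\log|U_j(\sigma+it)|+\sigma\log X_j(t)$ vanishes at $\sigma=\pm\frac12$, and its
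second derivative in $\sigma$ is $O(1/t)$ by (\ref{sums}).
\end{proof}

A family of functions $b$ on $\mathbb R\setminus\{0\}$, depending on $n$ and $k$, will be called a {\it symbol of scale}
$L$ if
$$|b(t)|+|tb'(t)|\le C\min\big(|t|/L,\ L/|t|\big)^4.$$
We call it {\it regular} if, in addition, $b(-t)=\overline{b(t)}\ne0$ and every derivative of the function
$\tau\mapsto\log b(L\tau)$ is uniformly bounded on compact subsets of $(0,\infty)$.

\begin{lem}\label{osc}
Fix $j$, omit it from the notation, and fix a sign $\pm$. Let $s=p_j$ for the upper sign and $s=p_j'$ for the lower
one. Let $b$ be a symbol of scale $L\ge c>0$, and put
$$\Lambda=L^{1-\frac1s}\big(X(L)N(L)\big)^{\frac1s-\frac12},\qquad
I=\sqrt{\frac2\pi}\ \big\|b\cdot(X')^{\frac1s-\frac12}\big\|_{L_s(\mathbb R_+)}.$$

{\bf A}. We have $[u^{\pm1}b]_s\le C\Lambda$.\medskip

{\bf B}. If $b$ is regular and $N(L)\to\infty$, then $[u^{\pm1}b]_s\le c_sI+o(\Lambda)$.\medskip

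{\bf C}. Under the assumptions of {\bf B}, for any $\varepsilon>0$ there are entire functions $E$, real on the real axis
and bounded in vertical strips, such that eventually
$$\big[u^{\pm1}b\cdot(1+E(it))\big]_s\le\frac I{2c_{s'}}+\varepsilon\Lambda,$$
while $|E(z)|+|E'(z)\Im z|\to0$ uniformly in the half-plane $\pm\Re z\le-L$.
\end{lem}

\begin{proof}
{\bf A}. Note that $\mp\sigma_j=\frac1s-\frac12$, so $|u(L)|^{\pm1}\asymp X(L)^{\frac1s-\frac12}$. Take a smooth dyadic
partition of unity on each half-line. Let $g$ be the piece of $u^{\pm1}b$ with $|t|\asymp R=2^\nu L$,
$\nu\in\mathbb Z$, and let $H=|u(R)|^{\pm1}2^{-4|\nu|}$. Lemma \ref{phase} and the van der Corput lemma give
$$[g]_\infty\le CH\min\big(R,\kappa(R)^{-1/2}\big)\le CHR\,N(R)^{-1/2}.$$
Multiplication by $e^{ict}$ does not change $[g]_1$. After a suitable multiplication of this kind, $|g|\le CH$ and
$|g'|\le CHN(R)/R$. So the Carlson--Beurling inequality $[g]_1^2\le C\|g\|_2\|g'\|_2$ gives $[g]_1\le CHN(R)^{1/2}$.
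By the H\"older inequality,
$$[g]_s\le CHR^{1-\frac1s}N(R)^{\frac1s-\frac12}\le C\,2^{-|\nu|/2}\Lambda.$$
Here we used that $|u|$ changes between $L$ and $R$ by a factor at most $2^{|\nu|}$, and $N$ by a factor at most
$2^{3|\nu|}$. It remains to sum over $\nu$.

{\bf B}. We write $N$ for $N(L)$. Now $L\to\infty$ and $N\asymp L^2X'(L)/X(L)$. Since also $X'(t)\asymp\min(t/n,1)$,
\begin{equation}\label{Lambda}
\Lambda\asymp L^{\frac1s}X'(L)^{\frac1s-\frac12},\qquad I\le C\Lambda.
\end{equation}
Let $\chi(|t|/L)$ be a finite sum of elements of the partition. By part {\bf A} it can be chosen so that the remaining
pieces contribute an arbitrarily small multiple of $\Lambda$. For $t>0$ and $l=1,2,\dots$ we define
$$\psi(t)=\pm\theta(t)+\arg b(t)\mp\frac\pi4,\qquad
g_l(lt)=\frac{\chi(t/L)}{\sqrt l}\,|u^{\pm1}b|(t)\,e^{il\psi(t)\pm i\pi/4},$$
and $g_l(-t)=\overline{g_l(t)}$. Thus $g_1=\chi u^{\pm1}b$.

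In the variable $\tau=t/L$ the phase $\theta$ is, up to a linear term, $N$ times a function which is bounded in
$C^\infty$ near ${\rm supp}\,\chi$ and has negative second derivative separated from zero. The amplitudes, divided by
$|u(L)|^{\pm1}$, are bounded in $C^\infty$. So the stationary phase method applies uniformly. For fixed $l$ it gives
$$\check g_l(y)=\sqrt{\frac2\pi}\ \chi(t/L)\,\frac{|u^{\pm1}b|(t)}{|\theta''(t)|^{1/2}}\,\cos l\Phi(t)+{\cal R}(y),$$
where $y=\mp\theta'(t)$ and $\Phi(t)=\psi(t)\mp t\theta'(t)$. The main term is zero if there is no such $t$, and
$$|{\cal R}(y)|\le C|u(L)|^{\pm1}LN^{-3/2}\big(1+L|y\pm\theta'(L)|/N\big)^{-2}.$$
Hence $\|{\cal R}\|_s=O(\Lambda/N)$.

Let $Q(\Phi)=\sum_{l\ge1}\lambda_l\cos l\Phi$ be a fixed real polynomial. We have $|d\Phi/d\tau|\asymp N$ and
$d^2\Phi/d\tau^2=O(N)$. Therefore the integrals of $e^{i\nu\Phi}$, $\nu\ne0$, against a bounded equicontinuous family of
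weights tend to zero. So, for $s<\infty$, the factor $|Q(\Phi)|^s$ may be replaced by its mean value when we integrate
in $dy=|\theta''|\,dt$. For $s=\infty$ we simply bound $|Q|$ by its maximum. With Lemma \ref{phase} this gives
\begin{equation}\label{harm}
\Big[\sum_l\lambda_lg_l\Big]_s\le\|Q\|_s\,I+o(\Lambda),
\end{equation}
where $\|Q\|_s$ refers to the normalized measure on the period. The choice $Q=\cos$ proves {\bf B}.

{\bf C}. There are polynomials $Q$ with $\lambda_1=1$ and $\|Q\|_s$ arbitrarily close to $1/(2c_{s'})$. Indeed, take
normalized Fej\'er means of $|\cos\Phi|^{s'-1}{\rm sign}\cos\Phi$, or of the measure $\delta_0-\delta_\pi$ if $s=1$.
We fix such a $Q$ and put
$$e=\frac1{u^{\pm1}b}\sum_{l\ge2}\lambda_lg_l.$$
By (\ref{harm}) and (\ref{Lambda}), the required inequality holds with $e(t)$ in place of $E(it)$.

As a function of $\tau$, the $l$-th term of $e$ has a fixed compact support avoiding zero and an amplitude bounded in
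$C^\infty$. For $t>0$ its phase is $\pm(l\theta(t/l)-\theta(t))$, and it continues as an odd function. Since
$-\theta''\asymp\kappa$, there is $\delta>0$ such that the $\tau$-derivatives of all these phases lie in
$\pm[3\delta N,N/(3\delta)]$. Write $e(L\tau)=\int\mu(\xi)e^{i\xi\tau}d\xi$. Then $\mu$ is real and $|\mu|+|\mu'|\le C$.
Outside $\pm[2\delta N,N/(2\delta)]$, integration by parts shows that $\mu$ and its derivatives are
$O((N+|\xi|)^{-\nu})$ for every $\nu$. We set
$$E(z)=\int\omega(\pm\xi/N)\,\mu(\xi)\,e^{\xi z/L}\,d\xi,$$
where $\omega\in C_0^\infty(\delta,1/\delta)$ equals one on $[2\delta,1/(2\delta)]$. Then $E(iL\tau)-e(L\tau)\to0$ in the
Schwartz space. By part {\bf A}, replacing $e$ by $E$ costs $o(\Lambda)$. For $\pm\Re z\le-L$, one integration by parts
in $\xi$ gives $|E(z)|+|E'(z)\Im z|\le CN^2e^{-\delta N/2}$.
\end{proof}

Next we pass from the half-line to the strip. For a smooth $f$ on $[0,\infty)$ with bounded support we put
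\begin{equation}\label{F}
F(w)=\frac{(-1)^\nu}{\Gamma(\nu+\frac12-w)}\int\limits_0^\infty f^{(\nu)}(x)\,x^{\nu-\frac12-w}\,dx,\qquad
\Re w<\nu+\frac12.
\end{equation}
Integration by parts shows that this does not depend on $\nu$. Thus $F$ is entire, and $F(w_0)=(-1)^kf^{(k)}(0)$.
Replacing $f(x)$ by $f(\lambda x)$ multiplies $F(w)$ by $\lambda^{w-1/2}$.

A function will be called {\it admissible} if it is continuous in $\Pi$, analytic inside, $O(|w|^{-4})$ at infinity, and
$O(|w-jn-\sigma_j|^4)$ near the points $jn+\sigma_j$. In the next two lemmas $k$ may be any integer for which
$L_0,L_1>0$.

\begin{lem}\label{dict}
{\bf A}. For every admissible $h$ there is a function $f$ with
$$\|f\|_p=[u_0h_0]_p,\qquad\|f^{(n)}\|_r=[u_1h_1]_r,\qquad|f^{(k)}(0)|=T(w_0)|h(w_0)|.$$

{\bf B}. Let $R$ be admissible except for a simple pole at an interior point $w_1$, with residue $c$. Then for every
smooth $f$ with bounded support
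$$\Big|c\,\frac{F(w_1)}{T(w_1)}\Big|\le[R_0/u_0]_{p'}\|f\|_p+[R_1/u_1]_{r'}\|f^{(n)}\|_r.$$
\end{lem}

\begin{proof}
{\bf A}. Put
$$f(x)=\frac1{2\pi i}\int\limits_{\Re w=\sigma_0}U_0(w)h(w)\,x^{w-\frac12}\,dw.$$
Then $e^{y/p}f(e^y)$ is the inverse Fourier transform of $u_0h_0$, which gives the first equality. For fixed $n$ the
Stirling formula gives $|U_0(w)|\asymp|w|^{-\Re w}$ at infinity in $\Pi$. So we may move the contour to the other side:
$$f(x)=\sum_{l=0}^{n-1}\frac{(-x)^l}{l!}\,(Th)\big(l+\tfrac12\big)+
\frac1{2\pi i}\int\limits_{\Re w=n+\sigma_1}U_0(w)h(w)\,x^{w-\frac12}\,dw.$$
A pole lying on a side is cancelled by the zero of $h$. The last integral can be differentiated $n$ times. Its $k$-th
derivative is $O(x^{L_1})$, which gives the third equality. The $n$-th derivative of $\Gamma(\frac12-w)x^{w-1/2}$ is
$(-1)^n\Gamma(n+\frac12-w)x^{w-n-1/2}$, which gives the second.

{\bf B}. Let $h=F/T$. By (\ref{F}) it decreases at infinity in $\Pi$ faster than any power. Its only possible
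singularities in $\Pi$ are simple poles at $-\frac12$ and $n+\frac12$, and these are cancelled by $R$. By the Cauchy
theorem,
$$c\,h(w_1)=\frac1{2\pi}\int\limits_{\mathbb R}(h_1R_1-h_0R_0)\,dt.$$
By (\ref{F}) with $\nu=jn$, the product $u_jh_j$ is the Fourier transform of $(-1)^{jn}e^{y/p_j}f^{(jn)}(e^y)$. It remains
to apply the Parseval identity and the H\"older inequality\footnote{If $p_j=\infty$, first insert the factor
$e^{\varepsilon y}$ and then let $\varepsilon\to0+$. The Fourier transforms are $O(1/|t|)$ uniformly in $\varepsilon$, while
$R_j/u_j=O(|t|^3)$ at zero, so the convergence is dominated.}.
\end{proof}

We will use the admissible function
$$G_\varepsilon(w)=\prod_{j=0}^1\Big(\frac{z_j}{(z_j+\varepsilon)(1+\varepsilon z_j)}\Big)^8,\qquad
z_0=\frac{w-\sigma_0}{L_0},\quad z_1=\frac{n+\sigma_1-w}{L_1}.$$
It satisfies $|G_\varepsilon|\le1$ in $\Pi$ and $G_\varepsilon(w_0)=(1+\varepsilon)^{-32}$. For fixed $\varepsilon$ its
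restriction to the $j$-th side is a regular symbol of scale $L_j$, even with the exponent $8$ in place of $4$.

\begin{lem}\label{rough}
Let $A_j=\big(X_j(L_j)N_j(L_j)\big)^{\sigma_j}L_j^{\frac1{p_j}-1}$. Then
\begin{equation}\label{Mord}
M\asymp T(w_0)\,A_0^{\beta_0}A_1^{\beta_1}.
\end{equation}
Moreover, let $d\ge2$, $f\in\cal B$ and $\lambda=(A_0/A_1)^{1/W}$. Then
\begin{equation}\label{hbound}
\Big|\lambda^z\,\frac{F(w_0+z)}{T(w_0+z)}\Big|\le\frac{CM}{T(w_0)}\Big(1+\frac{|\Im z|}d\Big)^{17},\qquad|\Re z|\le\frac d4.
\end{equation}
\end{lem}

\begin{proof}
Apply Lemma \ref{dict}A to $h=G_1$. By Lemma \ref{osc}A we get $\|f^{(jn)}\|_{p_j}\le C/A_j$, and the lower bound in
(\ref{Mord}) follows.

Now let $w_1=w_0+z$, where either $z=0$, or $d\ge2$ and $|\Re z|\le d/4$. Put $\varrho=1+|\Im z|/\min(L_0,L_1)$. On the
$j$-th side the function $R(w)=G_1(w)/(w-w_1)$ is $\varrho/L_j$ times a symbol of scale $L_j$. Also
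$|G_1(w_1)|\ge c\varrho^{-16}$. Lemmas \ref{dict}B and \ref{osc}A, applied to $f(\lambda x)$, bound the left-hand side of
(\ref{hbound}) by
$$C\varrho^{17}\big(A_0\lambda^{-L_0}+A_1\lambda^{L_1}\big)=2C\varrho^{17}A_0^{\beta_0}A_1^{\beta_1}.$$
For $z=0$ this is the upper bound in (\ref{Mord}), and then (\ref{hbound}) follows.
\end{proof}

Note that $cn^{-2}\le A_j\le Cn$. Hence $\lambda\to1$ as $n\to\infty$.\medskip

The next lemma deals with the integral norm on the left of (\ref{kolm}). It shows that $f^{(k)}$ can be large only in a
boundary layer, and that the profile of this layer is always $e^{-ax}$.

\begin{lem}\label{layer}
Let $q<\infty$, let (\ref{adm}) hold, and let $n$ be large. If $d\ge200$, then $K\le CMa^{-1/q}$. If $d\to\infty$, then
$K\sim M(qa)^{-1/q}$.
\end{lem}

\begin{proof}
Let $f\in\cal B$ and $\ell=n^3$. Since $P_k=P_{m-1}$, we have $P_k\ge P_{199}$. Thus
\begin{equation}\label{big}
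T(w_0)\ge cn^{199},\qquad M\ge cn^{197},\qquad n^{-1}\le a\le n.
\end{equation}

{\bf 1}. Let $n^{-2}\le x\le\ell$. Inversion of (\ref{F}) with $\nu=k$ gives
\begin{equation}\label{MB}
(-1)^kf^{(k)}(x)=\frac1{2\pi i}\int\limits_{\Re z=-5/2}\Gamma(-z)\,F(w_0+z)\,x^z\,dz.
\end{equation}
Write $t=\Im z$. For $|t|\ge n^2$ we have $|T(w_0+z)|\le(2\cosh\frac{\pi t}{2n})^n\le Ce^{\pi|t|/2}$. Hence
$$|\Gamma(-z)T(w_0+z)|\le C|t|^{-\Re z-1/2},\qquad -\tfrac52\le\Re z\le20.$$
We move the two rays $|t|\ge n^2$ to the line $\Re z=20$, adding two horizontal segments. By (\ref{hbound}) and
(\ref{big}), all this contributes $O(Mn^{98}/T(w_0))=O(Mn^{-100})$, which is $o(M)(ax)^{-5/2}$.

Let $|t|\le n^2$. From the location of the zeros of $T$ we get $(\log T)''=O(1/d)$ in the disc $|w-w_0|\le d/4$. Also
$T(w_0)/T(w_0-1)=a$. Therefore, for bounded $z$ with $|z|\le d/4$,
\begin{equation}\label{Tloc}
T(w_0+z)=T(w_0)\,a^ze^{O(1/d)}.
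\end{equation}
Write $V_{k-2}=V_{m+2}$ as the shorter of the two products (\ref{V}). All its factors decrease in $|t|$. Each of the first
hundred is at most $C(1+\min(|t|,n))^{-2}\le C(1+|t|)^{-1}$ times its value at zero. Consequently,
$$\big|\Gamma(\tfrac52-it)\,T(k-2+it)\big|\le C\,T(k-2)\,(1+|t|)^{-48}.$$
By (\ref{hbound}) and (\ref{Tloc}), the integrand in (\ref{MB}) does not exceed $CM(ax)^{-5/2}(1+|t|)^{-31}$. Together
with the trivial bound $|f^{(k)}|\le M$ this gives
\begin{equation}\label{decay}
|f^{(k)}(x)|\le CM(1+ax)^{-5/2},\qquad0\le x\le\ell.
\end{equation}
So the norm of $f^{(k)}$ in $L_q(0,\ell)$ is at most $CMa^{-1/q}$.

Let $d\to\infty$. By the Cauchy estimate, the function under the modulus in (\ref{hbound}) has derivative
$O(M/(dT(w_0)))$ on bounded sets. With (\ref{Tloc}) we get $F(w_0+z)=a^z(F(w_0)+o(M))$, locally uniformly in $z$ and
uniformly in $f$. Dominated convergence in (\ref{MB}) now gives
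$$f^{(k)}(x)=f^{(k)}(0)\,e^{-ax}+o(M)\,(ax)^{-5/2},\qquad n^{-2}\le x\le\ell.$$
In view of (\ref{decay}),
$$\|f^{(k)}\|_{L_q(0,\ell)}=\big(|f^{(k)}(0)|+o(M)\big)(qa)^{-1/q}.$$

{\bf 2}. By (\ref{big}), it remains to prove that $\|f^{(k)}\|_{L_q(\ell,\infty)}\le Cn^6$. The operator
$1+(-1)^nD^{2n}$ on $\mathbb R$ has the fundamental solution
${\cal G}(y)=\frac1{2n}\sum\omega e^{-\omega|y|}$, where $\omega$ runs over the roots of $1+(-1)^n\omega^{2n}$ in the right
half-plane. Off the origin, all derivatives of $\cal G$ are bounded by $\frac12e^{-|y|/n}$.

For a smooth $g$, integration by parts shows that
$$\int\limits_{-\ell}^\ell\big(g\,{\cal G}^{(k)}+g^{(n)}{\cal G}^{(n+k)}\big)\,dy$$
differs from $(-1)^kg^{(k)}(0)$ by at most $e^{-n^2}\sum_\pm\sum_{\nu<n}|g^{(\nu)}(\pm\ell)|$. The Taylor formula and the
Markov inequality on the unit intervals adjacent to $\pm\ell$ bound this sum by
$n^{Cn}\int_{-\ell}^\ell(|g|+|g^{(n)}|)$. Thus $|g^{(k)}(0)|\le\int_{-\ell}^\ell(|g|+|g^{(n)}|)$ for large $n$. After a
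shift and a dilation,
\begin{equation}\label{local}
|f^{(k)}(x)|\le2\ell\big(\mu^{-k}{\cal A}_\mu f(x)+\mu^m{\cal A}_\mu f^{(n)}(x)\big),\qquad x\ge\mu\ell,
\end{equation}
where $\mu>0$ and ${\cal A}_\mu f(x)$ is the mean of $|f|$ over $[x-\mu\ell,x+\mu\ell]$.

If $q\ge\max(p,r)$, take $\mu=1$ and use the Young inequality. Otherwise put $\frac1{q_0}=\frac{1-\alpha}p+\frac\alpha r$;
by (\ref{adm}), $q-q_0\ge c>0$. For $0<v\le1$ take $\mu=v^{q_0(1/p-1/r)/n}\le v^{-q_0}$. Then $\mu^kv=v^{q_0/p}$ and
$\mu^{-m}v=v^{q_0/r}$. So (\ref{local}) and the Chebyshev inequality give
$${\rm meas}\{x\,|\ |f^{(k)}(x)|>4\ell v\}\le\mu\ell+2v^{-q_0}\le(\ell+2)\,v^{-q_0}.$$
Also $|f^{(k)}|\le4\ell$ on $[\ell,\infty)$, by (\ref{local}) with $\mu=1$. Integration in $v$ yields
$\|f^{(k)}\|_{L_q(\ell,\infty)}\le C\ell^{1+1/q}\le Cn^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{layer} it suffices to find the asymptotics of $M$. Our assumptions on $k$ mean that $N_j(L_j)\to\infty$ for
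both $j$.

We first construct an outer function. In $\Pi$ we use the variables $\zeta_0=(w-\sigma_0)/W$, $\zeta_1=1-\zeta_0$ and
$\tau=\Im\zeta_0=t/W$. Put
$$\delta_j=\frac{L_j}W,\qquad v_j(\tau)=\frac1{\cosh\pi\tau-\cos\pi\delta_j},\qquad
Z_j=\int\limits_0^\infty v_j\,d\tau=\frac{\beta_j}{\sin\pi\beta_j},$$
so that $v_j=Z_j\rho_j$. Let $\cal D$ be analytic inside $\Pi$ and positive on the real axis, and let $\log|{\cal D}|$ be
the Poisson integral of the boundary values given by
$$|{\cal D}_j(t)|=x_j'(|\tau|)^{\sigma_j}\,v_j(\tau)^{1/p_j}.$$
The harmonic measure at $w_0$ equals $\frac12\beta_j\rho_j(\tau)\,d\tau$ on the $j$-th side. Therefore
\begin{equation}\label{Dw}
{\cal D}(w_0)=\prod_{j=0}^1\big(e^{S_j}Z_j^{1/p_j}\big)^{\beta_j}.
\end{equation}
We also need the function
$$Y(w)=\frac\pi W\cdot\frac{\sin\pi\delta_0}{\cos\pi\delta_0-\cos\pi\zeta_0},\qquad
|Y_j(t)|=\frac{\pi\beta_j}{WZ_j}\,v_j(\tau).$$
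Its only pole in $\Pi$ is $w_0$, and the residue equals one.

We claim that ${\cal D}G_\varepsilon$ and, apart from the pole, $YG_\varepsilon/{\cal D}$ are admissible. We also claim
that their restrictions to the $j$-th side become regular symbols of scale $L_j$ after division by $|{\cal D}_j(L_j)|$ and
by $|Y_j(L_j)/{\cal D}_j(L_j)|$, respectively. Indeed, write
$${\cal D}=e^{\Psi(\zeta_0)}\prod_{j=0}^1\Big(\frac{\zeta_j}{\zeta_j+1}\Big)^{\sigma_j}
\Big(\frac{\zeta_j+1}{\zeta_j+\delta_j}\Big)^{2/p_j}.$$
The function $x_j'(\tau)/\tau$ is smooth, even and positive, and $x_j'-1$ decays exponentially at $+\infty$ with all its
derivatives. Further, $1/v_j=2|\sin\frac\pi2(\delta_j+i\tau)|^2$. So the boundary values of $\Re\Psi$ are smooth, are
equal to $-\pi|\tau|/p_j+O(1)$, and have bounded derivatives of every positive order, uniformly in $\delta_j$. By the
Poisson formula and the Laplace equation,
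$$-\pi|\tau|-C\le\Re\Psi\le C,\qquad|\Psi^{(\nu)}|\le C_\nu(1+|\tau|),\quad\nu\ge1.$$
This gives admissibility and the bounds required for regularity. Next, let $\varrho=\max(|t|/L_j,L_j/|t|)$. We have
$x_j'(\tau)\asymp\min(\tau,1)$ for $\tau>0$, and $v_j\le v_j(0)\le Cv_j(\delta_j)$. Hence both $g={\cal D}_j$ and
$g=Y_j/{\cal D}_j$ satisfy $|g(t)|\le C\varrho^{1/2}|g(L_j)|$ and $|tg'/g|\le C\varrho^2$. The factor $G_\varepsilon$
supplies $\varrho^{-8}$, and the claim follows.

Now put
$$B_j=\gamma_j\sqrt{\frac2\pi}\,(WZ_j)^{1/p_j}.$$
We compute the quantities of Lemma \ref{osc} for our two functions, including in $\Lambda$ the normalizing factors just
mentioned. We use $X_j'(t)=(1+O(\frac1n))\,x_j'(\tau)$, formula (\ref{Lambda}), and the inequality
$L_jv_j(\delta_j)\le WZ_j$, which holds because $v_j$ decreases. For ${\cal D}G_\varepsilon$ and $s=p_j$ we get
\begin{equation}\label{I1}
\gamma_jI\le(1+o(1))\,B_j,\qquad\Lambda\le CB_j.
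\end{equation}
For $YG_\varepsilon/{\cal D}$ and $s=p_j'$ we get $I\le(1+o(1))\sqrt{2\pi}\,\beta_j(WZ_j)^{-1/p_j}$, so that
\begin{equation}\label{I2}
\frac I{2\gamma_j}\le(1+o(1))\,\frac{\beta_j}{B_j},\qquad\Lambda\le C\,\frac{\beta_j}{B_j}.
\end{equation}
Here $C$ does not depend on $\varepsilon$.

To estimate $M$ from below, apply Lemma \ref{dict}A to
$$h(w)={\cal D}(w)G_\varepsilon(w)\big(1+E(w-n-\sigma_1)\big),$$
where $E$ is given by Lemma \ref{osc}C for $j=1$ and the upper sign. By (\ref{I1}), eventually
$\|f^{(n)}\|_r\le(1+C\varepsilon)B_1$. The term $E$ is $o(1)$ at $w_0$. On the side $j=0$ it contributes $o(B_0)$, by
Lemma \ref{osc}A. So Lemma \ref{osc}B gives $\|f\|_p\le(1+o(1))B_0$. Thus
$$M\ge(1-C\varepsilon)\,T(w_0)\,{\cal D}(w_0)\,B_0^{-\beta_0}B_1^{-\beta_1}.$$

To estimate $M$ from above, apply Lemma \ref{dict}B to
$$R(w)=\frac{Y(w)G_\varepsilon(w)}{{\cal D}(w)}\,\big(1+E(w-\sigma_0)\big),$$
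where now $E$ is given by Lemma \ref{osc}C for $j=0$ and the lower sign. On the side $j=0$ that lemma gives the factor
$1/(2c_p)=1/(2\gamma_0)$. On the side $j=1$ the term $E$ is negligible, and Lemma \ref{osc}B gives the factor
$c_{r'}=1/(2\gamma_1)$. By (\ref{I2}), for every smooth $f$ with bounded support,
$$|f^{(k)}(0)|\le(1+C\varepsilon)\,T(w_0)\,{\cal D}(w_0)
\Big(\beta_0\frac{\|f\|_p}{B_0}+\beta_1\frac{\|f^{(n)}\|_r}{B_1}\Big).$$
We apply this to the dilation of $f$ for which the two quotients are equal. Since $\varepsilon$ is arbitrary, we arrive at
$$M\sim T(w_0)\,{\cal D}(w_0)\,B_0^{-\beta_0}B_1^{-\beta_1}.$$
Substitution of (\ref{rec}) and (\ref{Dw}) gives (\ref{asympt}), because $W\sim n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
We may assume that $n$ is large. Let $\sigma=\frac12-\frac1p$, and let $\Omega$ be the right-hand side of (\ref{ord}).
For $L_0,L_1>0$ we have
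$$A_0\asymp\Big(\frac{L_0^2}n\Big)^\sigma L_0^{-1/2},\qquad A_1\asymp\Big(\frac n{L_1}+\frac{L_1^2}n\Big)^\sigma L_1^{-1/2}.$$
Hence $|\log(A_0/A_1)|\le C\log(1/\beta)$, where $\beta=\min(\beta_0,\beta_1)$. So (\ref{Mord}) reads
$M_k\asymp\sqrt nP_kA_0$ for $k\le n/2$, and $M_k\asymp\sqrt nP_kA_1$ for $k\ge n/2$. Since $a\asymp m/k$ and $P_k=aP_m$,
we obtain for $1\le k<n$
\begin{gather*}
M_ka^{-1/p}\asymp\Omega\quad\mbox{if } L_1>0;\qquad M_{k+1}\asymp aM_k\quad\mbox{if } p>1,\ m\ge2;\\
M_{k-1}\asymp\Omega\quad\mbox{if } p=1.
\end{gather*}

If $d\ge200$, the upper bound follows from Lemma \ref{layer}. If $d<200$, then $\Omega\asymp n^d$, and we use Stein's
argument \cite{S}. Namely, for $f\in\cal B$ and $\|g\|_{p'}\le1$ we apply Proposition \ref{known}B to the function
$x\mapsto\int_0^\infty f(x+y)g(y)\,dy$ at $x=0$. This gives $\|f^{(k)}\|_p\le Cn^d$.

For $p=1$ the lower bound follows from $\|f^{(k)}\|_1\ge|f^{(k-1)}(0)|$. Let $p>1$, and take $f\in\cal B$ with
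$|f^{(k)}(0)|\ge M_k/2$. If $m\ge2$, then $|f^{(k+1)}|\le CaM_k$ everywhere. If $m=1$, then
$|f^{(k)}(x)-f^{(k)}(0)|\le x^{1/p'}$, while $M_k\asymp n^{1/p'}$ and $a\asymp1/n$. In both cases $|f^{(k)}|\ge M_k/4$ on
an interval $[0,c/a]$. Therefore $K\ge cM_ka^{-1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
By dilation, $K^2$ is the supremum of the quotient
$$\frac{\|f^{(k)}\|_2^2}{(1-\alpha)\|f\|_2^2+\alpha\|f^{(n)}\|_2^2}.$$
Now $\Pi$ is the strip $0\le\Re w\le n$. For a smooth $f$ with bounded support, $h=F/T$ is analytic and rapidly decreasing
in $\Pi$. Thus $h(w)=\int\varphi(y)e^{(k-w)y}dy$ for some $\varphi$. By (\ref{F}), (\ref{V}) and the Plancherel theorem,
$$\|f\|_2=\|e^{ky}\varphi\|_2,\qquad\|f^{(n)}\|_2=\|e^{-my}\varphi\|_2,\qquad
\|f^{(k)}\|_2=\|V_k^{1/2}(-i\partial_y)\varphi\|_2.$$
Conversely, every $\varphi\in C_0^\infty(\mathbb R)$ yields a function $f$ with these three norms. Indeed, in the proof of
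Lemma \ref{dict}A move the contour to $\Re w=k$ and to $\Re w=n$; no poles lie on these lines or on $\Re w=0$. We obtain
an exact formula in terms of an operator in $L_2(\mathbb R)$:
\begin{equation}\label{exact}
K=\big\|V_k^{1/2}(-i\partial_y)\,\upsilon\big\|,\qquad
\upsilon(y)=\big((1-\alpha)e^{2ky}+\alpha e^{-2my}\big)^{-1/2}\le1.
\end{equation}
Since $V_k=V_m$ is even, (\ref{exact}) recovers the known symmetry of $K$ under $k\leftrightarrow m$. So let $k=d$. Passing
to subsequences, it suffices to consider two cases.

{\bf 1}. Let $k\to\infty$. Proposition \ref{known}A and optimization over dilations give
$$M^2=\frac{P_k^2}{\beta_0^{\beta_0}\beta_1^{\beta_1}\sin\pi\beta_1}\sim
\frac{P_k^2}{\alpha^\alpha(1-\alpha)^{1-\alpha}\sin\pi\alpha}.$$
By Lemma \ref{layer}, $K^2\sim M^2/(2a)$. Since $2a\sin\pi\alpha=4\cos^2\frac{\pi\alpha}2$, formula (\ref{LK}) follows from
Proposition \ref{known}C.

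{\bf 2}. Let $k$ be fixed. The function $\cot\xi-1/\xi$ is bounded for $|\Re\xi|\le\pi/2$. So, uniformly on $\mathbb R$,
$$\Big(\frac\pi{2n}\Big)^kV_k^{1/2}(t)\to{\cal V}(t)\equiv\prod_{l=1}^k\big|l-\tfrac12+it\big|^{-1}.$$
Further, $\upsilon\to\upsilon_\infty\equiv e^{-ky}{\bf 1}_{y>0}$ in $L_2(\mathbb R)$. For $y>0$ the convergence is dominated,
and the integral of $\upsilon^2$ over $y<0$ is $O(n^{-1}\log n)$. As ${\cal V}\in L_2(\mathbb R)$, the operator
${\cal V}(-i\partial_y)(\upsilon-\upsilon_\infty)$ tends to zero in the Hilbert--Schmidt norm. Hence (\ref{exact}) gives,
after passing to the adjoint,
$$\Big(\frac\pi{2n}\Big)^kK\to\|\upsilon_\infty{\cal V}(-i\partial_y)\|.$$

The substitution $x=e^{-y}$ identifies $L_2(\mathbb R)$ unitarily with $L_2(\mathbb R_+)$. Let $\mathbb J$ act on
$\mathbb R_+$ by the same formula as on $(0,1)$. The operator $x^{-k}\mathbb J^k$ multiplies $x^{-1/2+it}$ by
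$\prod_{l=1}^k(l-\frac12+it)^{-1}$, so it differs from ${\cal V}(-i\partial_y)$ by a unitary Fourier multiplier. The
function $\upsilon_\infty$ becomes $x^k{\bf 1}_{x<1}$. Therefore the limit equals the norm of $\mathbb J^k$ in
$L_2(0,1)$. Since $k!\,P_k\sim(2n/\pi)^k$ and the denominator in (\ref{LK}) tends to one, this proves (\ref{LK}). For
$k=1$ we have $\|\mathbb J\|=2/\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V.V. Arestov, Approximation of unbounded operators by bounded operators and related extremal problems,
Russian Math. Surveys {\bf 51} (1996), 1093--1126.

\bibitem{Be} S.N. Bernstein, Sur les polyn\^omes orthogonaux relatifs \`a un segment fini, J. Math. Pures Appl. {\bf 9}
(1930), 127--177; {\bf 10} (1931), 219--286.

\bibitem{BD} A. B\"ottcher, P. D\"orfler, On the best constants in inequalities of the Markov and Wirtinger types for
polynomials on the half-line, Linear Algebra Appl. {\bf 430} (2009), 1057--1069.

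\bibitem{CR} T. Carvalho Corso, T. Ried, On a variational problem related to the Cwikel--Lieb--Rozenblum and
Lieb--Thirring inequalities, Comm. Math. Phys. {\bf 406} (2025).

\bibitem{Ch} P.R. Chernoff, Optimal Landau--Kolmogorov inequalities for dissipative operators in Hilbert and Banach
spaces, Adv. Math. {\bf 34} (1979), 137--144.

\bibitem{G1} V.N. Gabushin, Inequalities for the norms of a function and its derivatives in metric $L_p$, Mat. Zametki
{\bf 1} (1967), 291--298.

\bibitem{G2} V.N. Gabushin, On the best approximation of the differentiation operator on the half-line, Mat. Zametki
{\bf 6} (1969), 573--582.

\bibitem{GNS} F. Gesztesy, R. Nichols, J. Stanfill, A survey of some norm inequalities, arXiv:2102.00125.

\bibitem{HL} G.H. Hardy, J.E. Littlewood, Some integral inequalities connected with the calculus of variations, Quart.
J. Math. {\bf 3} (1932), 241--252.

\bibitem{Ka} G.A. Kalyabin, Sharp constants in inequalities for intermediate derivatives (the Gabushin case),
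Funktsional. Anal. i Prilozhen. {\bf 38} (2004), no. 3, 29--38.

\bibitem{Ku} N.P. Kuptsov, Kolmogorov estimates for derivatives in $L_2[0,\infty)$, Trudy Mat. Inst. Steklov {\bf 138}
(1975), 94--117.

\bibitem{KZ} M.K. Kwong, A. Zettl, Norm Inequalities for Derivatives and Differences, Lecture Notes in Math. {\bf 1536},
Springer, 1992.

\bibitem{LO} A.A. Lunev, L.L. Oridoroga, Exact constants in generalized inequalities for intermediate derivatives, Math.
Notes {\bf 85} (2009), 703--711.

\bibitem{Ly} Yu.I. Lyubich, On inequalities between the powers of a linear operator, Izv. Akad. Nauk SSSR Ser. Mat.
{\bf 24} (1960), 825--864.

\bibitem{Ma} A.P. Matorin, On inequalities between the maxima of the absolute values of a function and its derivatives on
a half-line, Ukrain. Mat. Zh. {\bf 7} (1955), 262--266.

\bibitem{NSZ} A.I. Nazarov, D.M. Stolyarov, P.B. Zatitskiy, On the formula of regularized traces, arXiv preprint, March
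2011.

\bibitem{SC} I.J. Schoenberg, A. Cavaretta, Solution of Landau's problem concerning higher derivatives on the half-line,
MRC Technical Summary Report, Madison, 1970.

\bibitem{St} S.B. Stechkin, Inequalities between upper bounds of the derivatives of an arbitrary function on the
half-line, Mat. Zametki {\bf 1} (1967), 665--674.

\bibitem{S} E.M. Stein, Functions of exponential type, Ann. of Math. {\bf 65} (1957), 582--592.

\bibitem{Th} B. Thorpe, The norm of powers of the indefinite integral operator on $(0,1)$, Bull. London Math. Soc.
{\bf 30} (1998), 543--548.

\end{thebibliography}

\end{document}
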